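\documentclass[a4paper,10pt,leqno]{amsart}
\title{Conformal nets and dynamics: a converse to the Bisognano--Wichmann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,enumerate,hyperref}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
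\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}

\begin{abstract}
We characterize the vacua of conformal field theories among the states of a coordinate-free conformal net. Under a domain condition, a vector is the vacuum of a two-dimensional M\"obius covariant theory of positive energy, with the given net as its time-zero slice, if and only if the modular Hamiltonians of any three nested intervals with a common endpoint are affinely dependent. This proves an operator-algebraic form of a conjecture of Lin and McGreevy. No symmetry, dynamics, or conformal structure is assumed. We also prove the corresponding theorem for spheres of every dimension, and a converse to the two-dimensional Bisognano--Wichmann theorem that covers massive theories.
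\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The coordinate-free conformal nets of Bartels, Douglas, and Henriques \cite{BDH} are purely spatial objects. They assign von Neumann algebras to intervals, and come with no Hamiltonian, no vacuum vector, and no positive-energy condition. The definition was meant to include both chiral conformal field theories and the time-zero slices of full two-dimensional ones. Once a vacuum of positive energy is given, a great deal follows; for the chiral case see \cite{HT1,HT2}. But the axioms do not say how to recognize the nets that come from a field theory, or how to recover the missing time direction.

A vector $\Omega$ that is cyclic and separating for the algebra $\cala(I)$ does determine a flow, the modular group. Its generator is the \emph{modular Hamiltonian} $K_I=-\frac1{2\pi}\log\Delta_I$. By the theorem of Bisognano and Wichmann \cite{BW} and its conformal versions \cite{HL,BGL}, the modular Hamiltonians of a relativistic vacuum generate space-time symmetries. In particular they are linearly related. In a two-dimensional conformal field theory, three consecutive intervals $A$, $B$, $C$ satisfy
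\begin{equation}\label{eq:FP}\tag{FP}
K_{AB}\,=\,\eta\,K_A+(1-\eta)\,K_{ABC},
\end{equation}
where juxtaposition denotes union, and $\eta$ is a cross-ratio of the four endpoints. Lin and McGreevy \cite{LM} found that conformal vacua are critical points of a certain entropy function. The relation \eqref{eq:FP} is the form of their fixed point equation that makes sense for algebras of type III (Remark~\ref{rem:LM}). They conjectured that the equation is a criterion for conformal field theory.

\begin{question} (after Lin--McGreevy, 2023)
Is a state that satisfies the fixed point equation the vacuum of a conformal field theory?
\end{question}

\noindent We give a positive answer. A vector is called \emph{regular} if its modular data preserve a common dense domain, in the sense of Definition~\ref{def:regular}.

\begin{theorem*}
Let $\cala$ be a non-trivial irreducible conformal net, let $S$ be a circle, and let $\Omega$ be a unit vector in the vacuum sector of $S$. The following are equivalent.
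\begin{enumerate}[(a)]
\item The vector $\Omega$ is regular, and any three consecutive intervals satisfy \eqref{eq:FP} for some real number $\eta$.
\item After a homeomorphism $S\to S^1$, the net is the time-zero slice of a M\"obius covariant theory of positive energy on the cylinder $\IR\times S^1$, with vacuum $\Omega$.
\end{enumerate}
\end{theorem*}

\noindent The same holds on a sphere $S^d$ of any dimension: if the modular Hamiltonian of a round ball depends linearly on the ball, then the state is the vacuum of a conformal field theory on $\IR\times S^d$ (Theorem~\ref{thm:sphere}). Both results rest on a converse to the Bisognano--Wichmann theorem (Theorem~\ref{thm:chain}). It says that a decreasing family of von Neumann algebras $(M_a)_{a\in\IR}$ with a regular vector, whose modular Hamiltonians have the form $K_a=K-aH$, is the family of wedge algebras of a Poincar\'e covariant theory with Hamiltonian $H$.

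Space-time symmetries have been built from modular theory before, by Borchers \cite{Bo92}, Wiesbrock \cite{Wi,AZ}, K\"ahler--Wiesbrock \cite{KW}, and Buchholz--Summers and their collaborators \cite{BS,BDFS}. Our hypothesis differs from theirs in two ways. First, those works assume that certain unitaries or conjugations move the algebras geometrically: for instance, that a modular group maps a subalgebra into itself. We assume no action on the algebras. This matters for a time-zero slice, since the modular groups of a non-chiral theory move the given algebras off the slice. Second, \eqref{eq:FP} is linear, and says nothing about commutators. The main point is to show that the modular Hamiltonians generate a finite-dimensional Lie algebra at all.

Here is the reason. The inclusion $M_\eps\subset M_0$ yields a contraction-valued holomorphic function on a strip. Its derivative in $\eps$ yields a positive harmonic function, and we show that this function is constant on both edges of the strip. Such functions form a cone with only three extreme rays. Two of the rays give the light-like momenta, and the third is excluded by unitarity. The same strip was used by Faulkner--Li--Wang \cite{FLW} and de~Boer--Lamprou \cite{dBL}; the latter bound the growth of a perturbation under modular flow, and relate the operators that saturate the bound to light-like translations. In their language, we prove that saturation is forced. Lin and McGreevy already extracted conformal generators from a given conformal vacuum. Kim, Li, Lin, McGreevy, and Shi derived cross-ratios, and gave evidence for a Virasoro algebra, from related equations at the edge of a chiral two-dimensional state \cite{K1,K2}.

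The results have three limits. Conformal symmetry means the finite-dimensional conformal group; we do not construct a stress-energy tensor. The equation is imposed on all triples of intervals, so we say nothing about a state with only finitely many subsystems. Finally, regularity is a hypothesis. For Theorem~\ref{thm:chain}, we show by examples that the last two restrictions are needed.

\subsection*{Outline}
Section~\ref{sec:nets} contains the definitions. In Section~\ref{sec:chains}, we study chains of von Neumann algebras and prove the converse of the Bisognano--Wichmann theorem. In Section~\ref{sec:reconstruction}, we assemble the resulting Poincar\'e groups into the conformal group, and build the theory on the cylinder. Section~\ref{sec:circle} shows that \eqref{eq:FP} determines a conformal structure on the circle, and completes the proof of the theorem above. The appendix collects what we need from modular theory and from the integration of Lie algebra representations.

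%=====================================================================

\section{Nets and their modular Hamiltonians}\label{sec:nets}

\subsection{Regular vectors}

Inner products are linear in the second variable. A unit vector $\Omega\in\calh$ is \emph{standard} for a von Neumann algebra $M$ if it is cyclic and separating. We then write $\Delta$ and $J$ for the modular operator and conjugation, and $K=-\frac1{2\pi}\log\Delta$.

\begin{definition}\label{def:regular}
Let $\Omega$ be standard for each member of a family $(M_\alpha)$ of von Neumann algebras. We call $\Omega$ \emph{regular}, with domain $\cald$, if $\cald\subset\calh$ is a dense subspace such that
\begin{enumerate}[(i)]
\item $\cald$ is contained in the domain of each $K_\alpha$, and is invariant under $K_\alpha$, $e^{isK_\alpha}$, and $J_\alpha$;
\item for $\xi\in\cald$, the functions $s\mapsto\|K_\beta\,e^{isK_\alpha}\xi\|$ are locally bounded.
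\end{enumerate}
\end{definition}

\noindent Linear relations and commutators between modular Hamiltonians are always taken in $\End(\cald)$. A dense subspace of the domain of a generator that is invariant under the group is a core. So $K_\alpha$ is determined by its restriction to $\cald$.

\subsection{Nets on a circle}

Intervals in a circle are closed, and $I'$ denotes the closure of the complement of $I$.

\begin{definition}\label{def:spatial}
A \emph{spatial net} on an oriented circle $S$ assigns to each interval $I\subset S$ a factor $\cala(I)$ on a fixed Hilbert space $\calh$ of dimension greater than one, subject to:
\begin{enumerate}[(i)]
\item \emph{Isotony:} $\cala(I_1)\subset\cala(I_2)$ if $I_1\subset I_2$.
\item \emph{Duality:} $\cala(I')=\cala(I)'$.
\item \emph{Inner continuity:} $\cala(I)$ is generated by the algebras of the intervals contained in the interior of $I$.
\end{enumerate}
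\end{definition}

\noindent By \cite[\S1]{BDH}, a non-trivial irreducible conformal net is a spatial net on its vacuum sector $H_0(S,\cala)$. We use no other property of conformal nets.

\begin{remark}\label{rem:LM}
We explain how \eqref{eq:FP} relates to \cite{LM}. This is motivation, and is not used later. Cut the circle into consecutive intervals $A,B,C,D$. Pretend that they have density matrices $\rho_X$, and put $k_X=-\log\rho_X$. The equation of Lin and McGreevy says that $\Omega$ is an eigenvector of
\[
k_{AB}+k_{BC}-\eta\,(k_A+k_C)-(1-\eta)(k_B+k_{ABC}).
\]
If $\Omega$ is separating for $ABC$, this operator is a scalar. Subtract the corresponding operator for $B,C,D$, whose cross-ratio is $1-\eta$. Since $2\pi K_X=k_X-k_{X'}$, the result is \eqref{eq:FP}. For algebras of type III the $k_X$ do not exist, but the $K_X$ do.
\end{remark}

\subsection{Conformal field theories on the cylinder}\label{subsec:cylinder}

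Fix $d\ge1$. Let $V=\IR e_0\oplus\IR^{d+1}$ be Minkowski space, with $e_0\cdot e_0=-1$ and $e_0$ pointing to the future. Let $\dS=\{v\in V: v\cdot v=1\}$. The round balls of $S^d$ are the sets
\[
B_v=\{x\in S^d: v\cdot(e_0+x)\ge0\},\qquad v\in\dS,
\]
and $B_{-v}$ is complementary to $B_v$. Let $\ell\in v^\perp$ be a future-pointing null vector. Then the balls $B_{v+a\ell}$ decrease as $a\in\IR$ increases, and they are tangent at the point determined by $\ell$. For $d=1$ they are all the intervals that start, or all those that end, at that point.

Let $\frg=\so(V\oplus\IR e)\cong\so(2,d+1)$, where $e\cdot e=-1$. For $v\in V$, define $b_v\in\frg$ by $b_v(x)=(v\cdot x)e-(e\cdot x)v$. Then $\frg=b_V\oplus\so(V)$, the map $v\wedge w\mapsto[b_v,b_w]$ identifies $\Lambda^2V$ with $\so(V)$, and
\begin{equation}\label{eq:triple}
[b_u,[b_v,b_w]]=(u\cdot v)\,b_w-(u\cdot w)\,b_v .
\end{equation}
The cylinder $\IR\times S^d$ covers the space of null rays, by $(t,x)\mapsto\sin t\;e+\cos t\;e_0+x$. So the simply connected group $\tilde G$ with Lie algebra $\frg$ acts on the cylinder. Time translation by $t$ is $\exp(-tb_{e_0})$. The kernel of the action is generated by a spatial rotation through $2\pi$, and we let $G$ be the quotient. For $v\in\dS$, let $j_v$ be the linear map that negates $e$ and $v$ and fixes their orthogonal complement. Conjugation by $j_v$ induces automorphisms of $\tilde G$ and of $G$.

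Let $O_v$ be the open domain of dependence of $\{0\}\times B_v$. A \emph{diamond} is a set of the form $gO_v$, with $g\in G$. It is determined by its two tips. We write $O'$ for the causal complement of $O$, so that $O_v'=O_{-v}$. We recall two facts of conformal geometry.
\begin{enumerate}
\item[(G1)] The stabilizer of $O_v$ in $G$ is connected, with Lie algebra $\IR b_v\oplus\so(v^\perp)$.
\item[(G2)] Sending one tip to infinity identifies $O_v$ with a light cone in the Minkowski space $\IR^{1,d}$. The translations of that space are $\exp\frn_+$ for one tip and $\exp\frn_-$ for the other, where $\frn_\pm$ are the $\pm1$-eigenspaces of $\ad b_v$.
\end{enumerate}

\begin{definition}\label{def:cft}
A \emph{conformal field theory} on $\IR\times S^d$ consists of von Neumann algebras $\calb(O)$ indexed by diamonds, a continuous unitary representation $U$ of $G$, and a unit vector $\Omega$, subject to the following conditions.
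\begin{enumerate}[(i)]
\item \emph{Isotony and duality:} $\calb(O_1)\subset\calb(O_2)$ if $O_1\subset O_2$, and $\calb(O')=\calb(O)'$.
\item \emph{Covariance:} $U(g)\calb(O)U(g)^*=\calb(gO)$.
\item \emph{Positive energy:} the generator of time translations is positive.
\item \emph{Vacuum:} $\Omega$ is $U$-invariant, and standard for each $\calb(O)$.
\item \emph{Bisognano--Wichmann property:} the modular data of $\calb(O_v)$ satisfy $e^{isK_v}=U(\exp sb_v)$ and $J_vU(g)J_v=U(j_vgj_v)$.
\end{enumerate}
Its \emph{time-zero slice} is the net $B_v\mapsto\calb(O_v)$.
\end{definition}

\noindent In the usual setting only locality is assumed, and duality and (v) are theorems \cite{BGL}. We list them because our construction yields them.

%=====================================================================

\section{Chains of von Neumann algebras}\label{sec:chains}

\begin{definition}
An \emph{affine chain} is a family $(M_a)_{a\in\IR}$ of von Neumann algebras with $M_b\subset M_a$ for $a<b$, together with a regular vector $\Omega$ such that
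\[
K_a=K_0-aH\qquad\text{for some }H\in\End(\cald).
\]
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:chain}
Let $(M_a,\Omega)$ be an affine chain, and put $P=i[K_0,H]$. Then $H$ and $P$ are essentially self-adjoint on $\cald$, their closures commute strongly, and $H\pm P\ge0$. The unitaries $T(t,x)=e^{i(tH+xP)}$ fix $\Omega$, and
\begin{enumerate}[(i)]
\item $e^{isK_0}He^{-isK_0}=\cosh s\,H+\sinh s\,P$ and $e^{isK_0}Pe^{-isK_0}=\sinh s\,H+\cosh s\,P$;
\item $J_bJ_a=T(0,2b-2a)$ and $J_0T(t,x)J_0=T(-t,-x)$;
\item $T(0,a)M_0T(0,a)^*=M_a$;
\item $T(t,x)M_0T(t,x)^*\subset M_0$ whenever $x\ge|t|$.
\end{enumerate}
\end{theorem}

\noindent Thus $T(t,x)M_0T(t,x)^*$ is the algebra of the right wedge with apex $(t,x)$ in a Poincar\'e covariant theory of positive energy. Conversely, suppose that $\Omega$ is standard for $M_0$, and that $T$ is a representation of $\IR^2$ of positive energy that fixes $\Omega$ and satisfies (iv). Then Borchers' theorem \cite{Bo92} shows that (iii) defines an affine chain, with $\cald$ the space of smooth vectors for the Poincar\'e group. So the hypothesis of Theorem~\ref{thm:chain} is also necessary.

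\subsection{The modular orbit of the Hamiltonian}

\begin{proposition}\label{prop:orbit}
Let $(M_a,\Omega)$ be an affine chain. For each $a\in\IR$ there are positive symmetric operators $P_+^a,P_-^a,Z^a\in\End(\cald)$ such that
\begin{equation}\label{eq:orbit}
e^{isK_a}He^{-isK_a}=e^sP_+^a+e^{-s}P_-^a+Z^a\qquad\text{for all }s\in\IR.
\end{equation}
\end{proposition}

\begin{proof}
We may take $a=0$. Put $H(s)=e^{isK_0}He^{-isK_0}$. For $\zeta\in\cald$, the function $H(s)\zeta$ is locally bounded by regularity. It is also weakly continuous, because $He^{-isK_0}\zeta$ is locally bounded and has continuous inner products with the vectors of $\cald$. So we may form the weak integral $R(s)\zeta=\int_0^sH(u)\zeta\,du$. The operator $R(s)$ is symmetric on $\cald$.

For $\eps>0$ let $V_\eps(s)=e^{isK_0}e^{-isK_\eps}$. The derivative of $V_\eps(s)^*\zeta$ is $-i\eps V_\eps(s)^*H(s)\zeta$, and so
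\[
\eps^{-1}\big(1-V_\eps(s)^*\big)\zeta=i\int_0^sV_\eps(u)^*H(u)\zeta\,du .
\]
This shows first that $V_\eps(s)^*\to1$ strongly as $\eps\to0$. By dominated convergence it then shows that
\begin{equation}\label{eq:first-order}
\eps^{-1}\big(1-V_\eps(s)^*\big)\zeta\,\longrightarrow\,iR(s)\zeta\qquad\text{in norm, for }s\in\IR,\ \zeta\in\cald.
\end{equation}

By (M2) of the appendix, $V_\eps$ extends to the strip $0\le\im s\le\pi$, with values in the contractions. Fix $\xi\in\cald$, and define
\[
f_\eps(s)=\eps^{-1}\big\la\xi,(1-V_\eps(s))\xi\big\ra .
\]
This function is continuous on the closed strip, holomorphic inside, and has $\re f_\eps\ge0$. We determine its limit on the two edges. For real $s$, \eqref{eq:first-order} gives
\begin{equation}\label{eq:lower}
f_\eps(s)\,\longrightarrow\,-i\la\xi,R(s)\xi\ra .
\end{equation}
On the upper edge we have $V_\eps(s+i\pi)=J_0V_\eps(s)J_\eps$, and therefore
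\begin{equation}\label{eq:upper}
f_\eps(s+i\pi)-f_\eps(i\pi)=\big\la J_\eps\xi,\;\eps^{-1}(1-V_\eps(s)^*)J_0\xi\big\ra .
\end{equation}
Since $J_0\xi\in\cald$, the right-hand side stays bounded as $\eps\to0$.

Choose a sequence $\eps\to0$ along which $f_\eps(i\pi)$ tends to some $\kappa\in\IC\cup\{\infty\}$. The functions $h_\eps=(1+f_\eps)^{-1}$ are bounded by $1$, so they are the Poisson integrals of their boundary values. Hence, if these boundary values converge pointwise to continuous functions, then $h_\eps$ converges to a function $h$ that is continuous on the closed strip and holomorphic inside.

Suppose that $\kappa=\infty$. Then $h$ vanishes on the upper edge by \eqref{eq:upper}, and so vanishes identically. This contradicts \eqref{eq:lower}. So $\kappa$ is finite, and
\[
\|J_\eps\xi-J_0\xi\|^2=2\eps\re f_\eps(i\pi)\,\longrightarrow\,0 .
\]
Now \eqref{eq:first-order} and \eqref{eq:upper} give
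\[
f_\eps(s+i\pi)\,\longrightarrow\,\kappa+i\la J_0\xi,R(s)J_0\xi\ra .
\]
So the limit $h$ exists. It has no zeros on the edges, and none inside by Hurwitz's theorem. Consequently $f_\eps$ converges to a function $f$ that is continuous on the closed strip and holomorphic inside. Its real part is non-negative, vanishes on the lower edge, and equals the constant $\re\kappa$ on the upper edge.

Map the strip to the upper half-plane by $s\mapsto e^s$, and apply the Herglotz representation to $\re f$. Away from $0$ and $\infty$, the representing measure is determined by the boundary values. It may also have atoms at these two points. Hence
\[
\re f(x+iy)=(\alpha e^x+\beta e^{-x})\sin y+\gamma y
\]
for some $\alpha,\beta,\gamma\ge0$, and $f(s)=-i(\alpha e^s-\beta e^{-s}+\gamma s)$ up to a constant. Differentiating the limit in \eqref{eq:lower}, we find
\begin{equation}\label{eq:three-terms}
\la\xi,H(s)\xi\ra=\alpha e^s+\beta e^{-s}+\gamma .
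\end{equation}

Define $P^0_\pm$ and $Z^0$ by solving \eqref{eq:orbit} at $s=-1,0,1$. They are real linear combinations of $H(-1)$, $H(0)$, $H(1)$, and their expectations in $\xi$ are $\alpha,\beta,\gamma$. As $\xi$ was arbitrary, they are positive, and \eqref{eq:orbit} follows from \eqref{eq:three-terms} by polarization.
\end{proof}

\subsection{The Poincar\'e group}

\begin{lemma}\label{lem:independent}
The operators $P_\pm=P_\pm^a$ and $Z=Z^a$ do not depend on $a$. They commute with each other, and
\begin{equation}\label{eq:eigen}
e^{isK_a}P_\pm e^{-isK_a}=e^{\pm s}P_\pm,\qquad e^{isK_a}Ze^{-isK_a}=Z .
\end{equation}
Moreover $i[K_a,P_\pm]=\pm P_\pm$, $[K_a,Z]=0$, and $P=P_+-P_-$.
\end{lemma}

\begin{proof}
Conjugate \eqref{eq:orbit} by the modular group of $M_a$ and compare coefficients. This gives \eqref{eq:eigen} for $P_\pm^a$ and $Z^a$. Differentiating
\[
\la\zeta,e^{isK_a}P^a_\pm\xi\ra=e^{\pm s}\la P^a_\pm\zeta,e^{isK_a}\xi\ra,\qquad\xi,\zeta\in\cald,
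\]
we get $i[K_a,P_\pm^a]=\pm P_\pm^a$. Similarly $[K_a,Z^a]=0$. Since $H=P_+^a+P_-^a+Z^a$, it follows that
\[
P=i[K_a,H]=P_+^a-P_-^a\qquad\text{and}\qquad i[K_a,P]=H-Z^a .
\]
The second equation gives $Z^a=Z^0+a\cdot i[H,P]$. This operator is positive for every real $a$, so $[H,P]=0$ and $Z^a=Z^0$. Then $P_\pm^a=\frac12(H-Z\pm P)$ does not depend on $a$ either. Finally, $Z$ commutes with $K_0$ and $K_1$, hence with $H$ and $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Consider the Lie algebra with basis $k,p_+,p_-,z$, whose only non-zero brackets are $[k,p_\pm]=\pm p_\pm$. By Lemma~\ref{lem:independent}, it acts on $\cald$ by $iK_0,iP_+,iP_-,iZ$. It is generated by the elements $k_a=k-a(p_++p_-+z)$, which act by $iK_a$. By \eqref{eq:eigen}, conjugation by $e^{isK_a}$ induces $e^{s\ad k_a}$. So Lemma~\ref{lem:integration} applies, and gives a unitary representation of the simply connected group. It is generated by modular groups, and therefore fixes $\Omega$.

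In particular, $\cald$ is a core for all the generators, and the closures of $P_+,P_-,Z$ are positive and commute strongly. The group law gives
\[
e^{isK_a}e^{-isK_b}=\exp\Big(i(b-a)\big((e^s-1)P_++(1-e^{-s})P_-+sZ\big)\Big).
\]
For $a<b$, both sides extend to bounded holomorphic functions on the strip, strongly continuous up to the boundary. For the left-hand side this is (M2), and for the right-hand side it is the spectral theorem. Evaluating at $s=i\pi$, we obtain
\[
J_aJ_b=e^{-2i(b-a)P}\,e^{-\pi(b-a)Z}.
\]
The left-hand side is unitary, so $Z=0$. Thus $H\pm P=2P_\pm\ge0$, and we have proved (i) and the first half of (ii). By the latter, conjugation by $J_0$ inverts $T(0,x)$. It also fixes $e^{isK_0}$. The boosts of the vectors $(0,x)$ span $\IR^2$, so it inverts every $T(t,x)$.

For (iii), let $a<b$, put $c=2b-a$, and let $N=T(0,c-a)M_aT(0,c-a)^*$. By (ii),
\[
N=J_bM_a'J_b\,\subset\,J_bM_b'J_b=M_b .
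\]
The modular Hamiltonian of $N$ is $e^{i(c-a)P}K_ae^{-i(c-a)P}=K_a-(c-a)H=K_c$. So $N$ and $M_c$ are subalgebras of $M_b$ with the same modular Hamiltonian, and $N=M_c$ by Lemma~\ref{lem:equal}. This holds for all $a<c$, which proves (iii).

The set of $(t,x)$ for which the inclusion in (iv) holds is closed and invariant under boosts. By (iii) it contains $(0,x)$ for $x\ge0$. So it contains the closed wedge.
\end{proof}

\subsection{Two examples}

We use the endomorphisms of Longo and Witten \cite{LW}. Let $F\subset L^2(\IR,d\theta)$ be the real subspace of functions in the Hardy space of the strip $0<\im\theta<\pi$ that satisfy $\psi(\theta+i\pi)=\overline{\psi(\theta)}$. It is a standard subspace, with modular Hamiltonian $-i\partial_\theta$. Let $\varphi$ be an inner function on the strip with the same symmetry. Then $\varphi F\subset F$, and the modular Hamiltonian of $\varphi F$ is $-i\partial_\theta-(\arg\varphi)'$. Second quantization turns such subspaces into von Neumann algebras on Fock space.

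\begin{example}\label{ex:discrete}
Take $\varphi=(\sinh\theta-i)/(\sinh\theta+i)$. The subspaces $\varphi^nF$ give a chain indexed by $\IZ$, with $K_n=K_0-nH$. Here $H$ is the second quantization of $2/\cosh\theta$. The Fock vacuum is regular, with domain the finite-particle vectors whose wave functions are Schwartz functions. But the modular orbit of $H$ spans an infinite-dimensional space. So Theorem~\ref{thm:chain} fails for discrete chains.
\end{example}

\begin{example}
Take $\varphi_a=\exp(-ia/\sinh\theta)$, for $a\in\IR$. The resulting chain satisfies $K_a=K_0-aH$ on the finite-particle vectors whose wave functions are smooth and compactly supported away from the hyperplanes $\theta_j=0$. This domain is dense, and invariant under the $K_a$ and the $J_a$, but not under the modular groups. The functions $1/\sinh(\theta+s)$ are linearly independent, so the conclusion of Theorem~\ref{thm:chain} fails again.
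\end{example}

%=====================================================================

\section{Reconstruction of the field theory}\label{sec:reconstruction}

We use the notation of Section~\ref{subsec:cylinder}.

\begin{theorem}\label{thm:sphere}
Let $d\ge1$, and let $B\mapsto\cala(B)$ be an isotone family of von Neumann algebras indexed by the round balls of $S^d$, with $\cala(B_{-v})=\cala(B_v)'$. For a unit vector $\Omega$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ is regular, and the map $v\mapsto K_v$ on $\dS$ is the restriction of a linear map $L\colon V\to\End(\cald)$.
\item $\cala$ is the time-zero slice of a conformal field theory on $\IR\times S^d$ with vacuum $\Omega$.
\end{enumerate}
The conformal field theory in (b) is unique.
\end{theorem}

\noindent Assume (b), and let $\cald$ be the space of smooth vectors of $U$. By the Bisognano--Wichmann property, $\Omega$ is regular with this domain, and $K_v=-i\,dU(b_v)$. This gives (a). The same property determines $U$, because the $b_v$ generate $\frg$. Covariance then determines $\calb$, which proves uniqueness.

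For the rest of this section we assume (a). We write $\cala_v$ for $\cala(B_v)$. By a \emph{flag} we mean a pair $(v,\ell)$, where $v\in\dS$ and $\ell\in v^\perp$ is null and future-pointing. For fixed $v$, these vectors $\ell$ span $v^\perp$. Each flag gives an affine chain
\begin{equation}\label{eq:flag-chain}
M_a=\cala_{v+a\ell},\qquad K_0=K_v,\qquad H=-L(\ell).
\end{equation}

\subsection{The conformal group}

\begin{proposition}\label{prop:group}
There is a continuous unitary representation $U$ of $\tilde G$ that fixes $\Omega$ and satisfies $U(\exp sb_v)=e^{isK_v}$ for $v\in\dS$. The space $\cald$ is invariant, it is a core for all the generators, and $dU(b_w)=iL(w)$ on $\cald$ for all $w\in V$.
\end{proposition}

\begin{proof}
Put $X_w=iL(w)$. Apply Theorem~\ref{thm:chain} and Lemma~\ref{lem:independent} to the chains \eqref{eq:flag-chain}. By linearity, for $v\in\dS$ and $w\in v^\perp$, we get $[X_v,[X_v,X_w]]=X_w$ and
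\begin{equation}\label{eq:boost}
e^{isK_v}X_we^{-isK_v}=\cosh s\,X_w+\sinh s\,[X_v,X_w].
\end{equation}
Consider the trilinear map
\[
\Theta(u,v,w)=[X_u,[X_v,X_w]]-(u\cdot v)X_w+(u\cdot w)X_v .
\]
It is antisymmetric in $v$ and $w$. We have $\Theta(v,v,w)=0$ for $v\in\dS$ and all $w$. By homogeneity this holds on the open set of space-like $v$, hence for all $v$. So $\Theta$ is totally antisymmetric. Its cyclic sum vanishes by the Jacobi identity, and therefore $\Theta=0$.

Define a linear map $\pi\colon\frg\to\End(\cald)$ by $\pi(b_v)=X_v$ and $\pi([b_v,b_w])=[X_v,X_w]$. Comparing $\Theta=0$ with \eqref{eq:triple}, we see that $\pi([b_u,Y])=[X_u,\pi(Y)]$ for all $Y\in\frg$. Since the $b_u$ generate $\frg$, the map $\pi$ is a representation, by skew-symmetric operators.

For $v\in\dS$, the maps $\Ad(e^{isK_v})\circ\pi$ and $\pi\circ e^{s\ad b_v}$ are both Lie algebra homomorphisms. They agree on $b_v$, and by \eqref{eq:boost} on $b_w$ for $w\in v^\perp$. So they are equal, and Lemma~\ref{lem:integration} produces $U$. It fixes $\Omega$ because the modular groups do.
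\end{proof}

For a flag $(v,\ell)$, let $\tau_{v,\ell}=[b_\ell,b_v]\in\so(V)$. Then $\exp(a\tau_{v,\ell})$ sends $v$ to $v+a\ell$. In the chain \eqref{eq:flag-chain} we have $iP=[X_\ell,X_v]$. So its translations are
\begin{equation}\label{eq:translations}
T(t,0)=U(\exp(-tb_\ell)),\qquad T(0,a)=U(\exp a\tau_{v,\ell}).
\end{equation}

\subsection{Covariance of the slice}

Let $G_0\subset\tilde G$ be the connected subgroup with Lie algebra $\so(V)$. It acts transitively on $\dS$.

\begin{lemma}\label{lem:covariance}
For $g\in G_0$ and $v\in\dS$, we have $U(g)\cala_vU(g)^*=\cala_{gv}$.
\end{lemma}

\begin{proof}
Fix $v$, and suppose that the equation holds for $g$. Let $h=\exp a\tau_{v,\ell}$. Then $gh=\exp(a\tau_{gv,g\ell})\,g$. Part (iii) of Theorem~\ref{thm:chain}, applied to the flag $(gv,g\ell)$, shows that the equation holds for $gh$. As $\ell$ varies, the $\tau_{v,\ell}$ span $v^\perp\wedge v$, which generates $\so(V)$. So every element of $G_0$ is a product of such elements $h$.
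\end{proof}

\begin{lemma}\label{lem:reflection}
We have $J_vU(g)J_v=U(j_vgj_v)$ for all $g\in\tilde G$. The representation $U$ descends to $G$, and has positive energy.
\end{lemma}

\begin{proof}
Conjugation by $j_v$ fixes $b_v$, and negates $b_\ell$ for each flag $(v,\ell)$. Conjugation by $J_v$ fixes $U(\exp sb_v)$. It inverts $U(\exp tb_\ell)$, by \eqref{eq:translations} and part (ii) of Theorem~\ref{thm:chain}. These one-parameter groups generate $\tilde G$, which proves the first claim.

For the second claim we follow Guido and Longo \cite{GL}. Let $v,w\in\IR^{d+1}$ be orthonormal, and let $r=\exp(\pi[b_v,b_w])$ be the rotation through $\pi$ in their plane. By Lemma~\ref{lem:covariance}, $U(r)$ carries $\cala_v$ to $\cala_{-v}=\cala_v'$. It fixes $\Omega$, so it commutes with $J_v$. But $j_vrj_v=r^{-1}$. Hence $U(r^2)=1$.

Finally, $e_0$ is a sum of two future-pointing null vectors. Each of them is part of a flag, so $-L(e_0)\ge0$ by Theorem~\ref{thm:chain}. This is the generator of time translations.
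\end{proof}

\subsection{The net on the cylinder}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Fix $v\in\dS$, and define
\[
\calb(gO_v):=U(g)\,\cala_v\,U(g)^*,\qquad g\in G.
\]
The algebra $\cala_v$ is preserved by its modular group. By Lemma~\ref{lem:covariance}, it is also preserved by $U(\exp\so(v^\perp))$. So $\calb$ is well defined, by (G1). Lemma~\ref{lem:covariance} also shows that $\calb(O_w)=\cala_w$ for all $w\in\dS$. Duality follows, since $(gO_v)'=gO_{-v}$. By Proposition~\ref{prop:group} and Lemma~\ref{lem:reflection}, the only axiom left to check is isotony.

For $w\in v^\perp$, put $n_\pm(w)=-\frac12([b_v,b_w]\pm b_w)$. This identifies $v^\perp$ with the abelian Lie algebra $\frn_\pm$. For a flag $(v,\ell)$ we have $\tau_{v,\ell}=n_+(\ell)+n_-(\ell)$, and so
\begin{equation}\label{eq:limit}
n_\pm(\ell)=\lim_{s\to\pm\infty}e^{-|s|}\Ad(\exp sb_v)\,\tau_{v,\ell}.
\end{equation}
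Consider the closed semigroup
\[
\Sigma=\{g\in G: gO_v\subset O_v\text{ and }U(g)\cala_vU(g)^*\subset\cala_v\}.
\]
It contains $\exp sb_v$ for all $s$, and $\exp a\tau_{v,\ell}$ for $a\ge0$. By \eqref{eq:limit} it contains $\exp n_\pm(\ell)$. Taking products, it contains $\exp n_\pm(w)$ for all $w$ in the closed future cone of $v^\perp$.

In Minkowski space, the translations that map a light cone into itself form one closed half of the double cone. We have just found such a half inside $\Sigma$. By (G2), $\Sigma$ therefore contains every element of $\exp\frn_+$ or of $\exp\frn_-$ that maps $O_v$ into itself.

Now let $O\subset O_v$ be a diamond. Send the future tip of $O_v$ to infinity. The past tip of $O$ becomes a point of the closed light cone. Translation by that point is an element $g_1\in\Sigma$ such that $g_1^{-1}O$ is contained in $O_v$ and has the same past tip. Repeat this with the roles of the tips exchanged. We get $g_2\in\Sigma$ with $g_1^{-1}O=g_2O_v$. Then $O=g_1g_2O_v$ with $g_1g_2\in\Sigma$, so $\calb(O)\subset\calb(O_v)$. Isotony in general follows by covariance.
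\end{proof}

%=====================================================================

\section{The conformal structure of the circle}\label{sec:circle}

Theorem~\ref{thm:sphere} uses the conformal geometry of the sphere. On a circle, that geometry is itself a consequence of \eqref{eq:FP}; compare \cite{K1}.

Let $\cala$ be a spatial net on $S$, and let $\Omega$ be a regular vector. Assume that any three consecutive intervals, whose union is an interval, satisfy \eqref{eq:FP} for some $\eta$. For distinct points $p,q\in S$, let $K_{pq}\in\End(\cald)$ be the modular Hamiltonian of the interval $[p,q]$ that runs from $p$ to $q$. By duality, $K_{qp}=-K_{pq}$.

\begin{lemma}\label{lem:lines}
No $K_{pq}$ is semidefinite. For fixed $p$, the map $q\mapsto K_{pq}$ is a continuous injection of $S\setminus\{p\}$ into an affine line $\Lambda_p\subset\End(\cald)$. This line does not contain $0$, and its direction is spanned by a positive operator $H_p$.
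\end{lemma}

\begin{proof}
Let $q$ lie in the interior of $[p,r]$. Then $\cala([p,q])\ne\cala([p,r])$. Otherwise $\cala([q,r])$ would be central in a factor, and could not have a cyclic vector. By (M3), it follows that $K_{pq}\ne K_{pr}$ and $K_{pr}\ne0$. A non-zero modular Hamiltonian is not semidefinite, since $JKJ=-K$.

By \eqref{eq:FP}, any three of the distinct points $K_{pq}$ are collinear. So they all lie on one line $\Lambda_p$. By (M2) they increase with the interval, so the direction $H_p$ may be taken positive. If $\Lambda_p$ contained $0$, then $K_{pq}$ would be a multiple of $H_p$, and hence semidefinite.

Being monotone, the map has one-sided limits in $\Lambda_p$. Let $[p,q_n]$ increase to $[p,q]$. By inner continuity and (M4), $K_{pq_n}$ converges to $K_{pq}$ in the strong resolvent sense. So its pointwise limit on $\cald$ is $K_{pq}$. For a decreasing sequence, apply this to the complementary intervals.
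\end{proof}

\begin{proposition}\label{prop:conic}
There is a homeomorphism $S\to S^1$ after which $v\mapsto K_{B_v}$ is the restriction of a linear map $\IR^{1,2}\to\End(\cald)$.
\end{proposition}

\begin{proof}
Let $W_p$ be the real plane spanned by $\Lambda_p$, and let $E$ be the sum of all these planes. For distinct $p,q,r$, the plane $W_r$ is spanned by $K_{rp}\in W_p$ and $K_{rq}\in W_q$. So $E=W_p+W_q$ whenever $p\ne q$. Both planes contain $K_{pq}$, so $\dim E\le3$.

Suppose that $\dim E=2$. By Lemma~\ref{lem:lines}, no $K_I$ lies on the line $\IR H_p$. The side of that line on which $K_I$ lies is then unchanged when one endpoint of $I$ moves continuously. A few such moves take $I$ to $I'$, whereas $K_{I'}=-K_I$. So $\dim E=3$, and the planes $W_p$ are distinct.

Choose $w_p\in E^*$ with kernel $W_p$, and $\lambda_p\in E^*$ equal to $1$ on $\Lambda_p$. A volume form gives a cross product $\times\colon\Lambda^2E^*\to E$. The line $W_p\cap W_q$ is spanned both by $K_{pq}$ and by $w_p\times w_q$. Hence
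\begin{equation}\label{eq:cross}
K_{pq}=\frac{w_p\times w_q}{\beta(p,q)},\qquad\text{where}\quad\beta(p,q):=\lambda_p(w_p\times w_q).
\end{equation}
Here $\beta(p,q)$ vanishes exactly when $p=q$. Since $K_{pq}$ and $K_{pr}$ are linearly independent, any three of the $w_p$ form a basis of $E^*$.

The equation $K_{qp}=-K_{pq}$ says that $\beta$ is symmetric. By definition $\beta(p,q)$ depends linearly on $w_q$, so by symmetry it depends linearly on $w_p$ too. Thus $\beta$ comes from a symmetric bilinear form on $E^*$, for which all the $w_p$ are null. The Gram determinant of $w_p,w_q,w_r$ is $2\beta(p,q)\beta(q,r)\beta(r,p)\ne0$. So the form is non-degenerate and indefinite. Changing the sign of the volume form if necessary, we identify $E^*$, and hence $E$, with $\IR^{1,2}$.

The map $p\mapsto\IR w_p$ is an injection of $S$ into the circle $S^1$ of null lines. It is continuous by Lemma~\ref{lem:lines}, because $W_p$ is spanned by $K_{qp}$ and $K_{rp}$. So it is a homeomorphism.

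The Lorentzian cross product of two null vectors is orthogonal to both, and its length is the absolute value of their inner product. Our cross product is a constant multiple of the Lorentzian one. So \eqref{eq:cross} says that $K_{B_v}=\pm cv$, for a constant $c>0$. The sign is unchanged when one endpoint moves continuously, so it is the same for all $v$.
\end{proof}

We can now prove the theorem of the introduction, for arbitrary spatial nets.

\begin{theorem}\label{thm:circle}
Let $\cala$ be a spatial net on a circle $S$, and let $\Omega$ be a unit vector. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ is regular, and any three consecutive intervals, whose union is an interval, satisfy \eqref{eq:FP} for some $\eta\in\IR$.
\item After a homeomorphism $S\to S^1$, the net $\cala$ is the time-zero slice of a conformal field theory on $\IR\times S^1$ with vacuum $\Omega$.
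\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conic} and Theorem~\ref{thm:sphere}, (a) implies (b). Conversely, assume (b). By Theorem~\ref{thm:sphere}, $\Omega$ is regular and $K_{B_v}$ is linear in $v$. The intervals $A$, $AB$, $ABC$ correspond to three points on one line $v+\IR\ell$, which gives \eqref{eq:FP}.
\end{proof}

%=====================================================================

\section*{Appendix}
\setcounter{theorem}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}

\subsection*{Modular theory}
Let $\Omega$ be standard for the von Neumann algebras $N\subset M$. We use the following facts; see \cite{Bo00} for a survey.

\begin{enumerate}
\item[(M1)] We have $J_MMJ_M=M'$ and $J_MK_MJ_M=-K_M$. The commutant has modular data $K_{M'}=-K_M$ and $J_{M'}=J_M$.
\item[(M2)] The function $V(s)=e^{isK_M}e^{-isK_N}$ extends to the strip $0\le\im s\le\pi$. The extension is strongly continuous, holomorphic inside, and satisfies $\|V(s)\|\le1$. For real $s$, we have $V(s+i\pi)=J_MV(s)J_N$; see \cite{Bo00,AZ}. Moreover $\Delta_N\ge\Delta_M$, so that $K_N\le K_M$ on the intersection of their domains.
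\item[(M3)] If $N$ is invariant under the modular group of $M$, then $N=M$; see \cite{Ta}.
\item[(M4)] Let $N_n$ be an increasing sequence of subalgebras that generates $M$, with $\Omega$ standard for each. Then $K_{N_n}\to K_M$ in the strong resolvent sense. This is the monotone convergence theorem for the forms of the $\Delta_{N_n}$, since $\bigcup N_n\Omega$ is a core for $\Delta_M^{1/2}$.
\end{enumerate}

\begin{lemma}\label{lem:equal}
Let $\Omega$ be standard for $M$ and for two subalgebras $N_1,N_2\subset M$. If $K_{N_1}=K_{N_2}$, then $N_1=N_2$.
\end{lemma}

\begin{proof}
The algebra $N_1'\cap N_2'$ contains $M'$, so $\Omega$ is standard for it. It is invariant under the common modular group of $N_1'$ and $N_2'$. By (M3), it equals both of them.
\end{proof}

\subsection*{Integration of Lie algebra representations}
The next lemma is a known criterion, compare \cite{Me}. We include the proof.

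\begin{lemma}\label{lem:integration}
Let $\frg$ be a finite-dimensional real Lie algebra, generated by a subset $\calx$. Let $\pi\colon\frg\to\End(\cald)$ be a representation by skew-symmetric operators on a dense subspace $\cald$. Suppose that for each $X\in\calx$ there is a continuous unitary group $W_X(s)$ that preserves $\cald$, whose generator extends $\pi(X)$, and such that
\[
W_X(s)\,\pi(Y)\,W_X(s)^*=\pi(e^{s\ad X}Y)\qquad\text{for all }Y\in\frg.
\]
Then the simply connected group of $\frg$ has a continuous unitary representation $U$ that preserves $\cald$, such that each generator $dU(Y)$ is the closure of $\pi(Y)$. In particular $U(\exp sX)=W_X(s)$ for $X\in\calx$.
\end{lemma}

\begin{proof}
The hypothesis passes from $X$ to its conjugates under the group generated by the $e^{s\ad X'}$, with $X'\in\calx$. The span of all these conjugates contains $\calx$ and is invariant under $\ad\calx$, so it is $\frg$. Choose a basis $X_1,\dots,X_n$ among them. Near the identity, define
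\[
U(g)=W_{X_1}(t_1)\cdots W_{X_n}(t_n)\qquad\text{for }g=\exp(t_1X_1)\cdots\exp(t_nX_n).
\]
Then $U(g)$ preserves $\cald$ and implements $\Ad g$. For $\xi\in\cald$, the partial derivatives of $U(g)^*\xi$ are $-U(g)^*\pi(\partial_jg\cdot g^{-1})\xi$, and they are continuous. So along a smooth path $\gamma$, the vector $y=U(\gamma)^*\xi$ solves
\[
y'=-\pi(\gamma^{-1}\gamma')\,y .
\]
By skew-symmetry, solutions with values in $\cald$ have constant norm, so they are determined by their initial values. Let $\gamma$ start at the identity, and let $h$ be near the identity. Then $U(h\gamma)^*\xi$ and $U(\gamma)^*U(h)^*\xi$ are solutions with the same initial value. So $U$ is a local homomorphism, and it extends to the simply connected group. We have $dU(Y)=\pi(Y)$ on $\cald$, which is a core because it is invariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H.~Araki and L.~Zsid\'o. Extension of the structure theorem of Borchers and its application to half-sided modular inclusions. \emph{Rev. Math. Phys.} 17 (2005), 491--543.

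\bibitem{BDH} A.~Bartels, C.~L. Douglas, and A.~Henriques. Conformal nets I: coordinate-free nets. \emph{Int. Math. Res. Not.} (2015), 4975--5052. arXiv:1302.2604.

\bibitem{BW} J.~Bisognano and E.~Wichmann. On the duality condition for a Hermitian scalar field. \emph{J. Math. Phys.} 16 (1975), 985--1007.

\bibitem{dBL} J.~de Boer and L.~Lamprou. Holographic order from modular chaos. \emph{J. High Energy Phys.} 06 (2020), 024.

\bibitem{Bo92} H.-J. Borchers. The CPT-theorem in two-dimensional theories of local observables. \emph{Comm. Math. Phys.} 143 (1992), 315--332.

\bibitem{Bo00} H.-J. Borchers. On revolutionizing quantum field theory with Tomita's modular theory. \emph{J. Math. Phys.} 41 (2000), 3604--3673.

\bibitem{BGL} R.~Brunetti, D.~Guido, and R.~Longo. Modular structure and duality in conformal quantum field theory. \emph{Comm. Math. Phys.} 156 (1993), 201--219.

\bibitem{BDFS} D.~Buchholz, O.~Dreyer, M.~Florig, and S.~J. Summers. Geometric modular action and spacetime symmetry groups. \emph{Rev. Math. Phys.} 12 (2000), 475--560.

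\bibitem{BS} D.~Buchholz and S.~J. Summers. An algebraic characterization of vacuum states in Minkowski space. \emph{Comm. Math. Phys.} 155 (1993), 449--458.

\bibitem{FLW} T.~Faulkner, M.~Li, and H.~Wang. A modular toolkit for bulk reconstruction. \emph{J. High Energy Phys.} 04 (2019), 119.

\bibitem{GL} D.~Guido and R.~Longo. The conformal spin and statistics theorem. \emph{Comm. Math. Phys.} 181 (1996), 11--35.

\bibitem{HT1} A.~Henriques and J.~Tener. Every conformal net has an associated unitary VOA. arXiv:2507.20735.

\bibitem{HT2} A.~Henriques and J.~Tener. A genus zero functorial CFT associated to the vacuum sector of a conformal net. arXiv:2608.24437.

\bibitem{HL} P.~Hislop and R.~Longo. Modular structure of the local algebras associated with the free massless scalar field theory. \emph{Comm. Math. Phys.} 84 (1982), 71--85.

\bibitem{KW} R.~K\"ahler and H.-W. Wiesbrock. Modular theory and the reconstruction of four-dimensional quantum field theories. \emph{J. Math. Phys.} 42 (2001), 74--86.

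\bibitem{K1} I.~H. Kim, X.~Li, T.-C. Lin, J.~McGreevy, and B.~Shi. Conformal geometry from entanglement. arXiv:2404.03725.

\bibitem{K2} I.~H. Kim, X.~Li, T.-C. Lin, J.~McGreevy, and B.~Shi. Chiral Virasoro algebra from a single wavefunction. arXiv:2403.18410.

\bibitem{LM} T.-C. Lin and J.~McGreevy. Conformal field theory ground states as critical points of an entropy function. \emph{Phys. Rev. Lett.} 131 (2023), 251602.

\bibitem{LW} R.~Longo and E.~Witten. An algebraic construction of boundary quantum field theory. \emph{Comm. Math. Phys.} 303 (2011), 213--232.

\bibitem{Me} S.~Merigon. Integrating representations of Banach--Lie algebras. \emph{J. Funct. Anal.} 260 (2011), 1463--1475.

\bibitem{Ta} M.~Takesaki. Conditional expectations in von Neumann algebras. \emph{J. Funct. Anal.} 9 (1972), 306--321.

\bibitem{Wi} H.-W. Wiesbrock. Half-sided modular inclusions of von Neumann algebras. \emph{Comm. Math. Phys.} 157 (1993), 83--92.

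\end{thebibliography}

\end{document}
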